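\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\cQF}{\mathcal{QF}}
\newcommand{\cHE}{\mathcal{HE}}
\newcommand{\cGH}{\mathcal{GH}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\cCC}{\mathcal{CC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal regularity of symplectic Wick rotations]{Optimal regularity of symplectic Wick rotations between moduli spaces of 3-manifolds}
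\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic metric and a measured lamination on a closed surface determine both a hyperbolic end and a maximal globally hyperbolic anti-de Sitter spacetime. Scarinci and Schlenker proved that the resulting ``Wick rotation'' between the two moduli spaces is $C^1$ and symplectic. We find its optimal regularity. It is a $C^{1,1}$ diffeomorphism, and it is twice differentiable at a point if and only if the measured lamination is maximal, so that it is $C^2$ on no open set. Outside a set of Hausdorff codimension one, it is tangent to infinite order to an explicit real analytic symplectomorphism.

The same statements hold for the Minkowski Wick rotation, for the double earthquake map and for grafting. As an application, the induced metric on the boundary of the convex core of a convex co-compact hyperbolic 3-manifold is a $C^{1,1}$ function of the manifold.
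\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection*{Notations}

Throughout, $S$ is a closed oriented surface of genus at least $2$, with universal cover $\tilde S$. Its Teichm\"uller space $\cT$ and its space of measured laminations $\cML$ both have dimension $n=3|\chi(S)|$. A geodesic lamination is \emph{maximal} if its complementary regions are ideal triangles, and $l\in\cML$ is maximal if its support is.

Let $\cX$ be the complex manifold of conjugacy classes of irreducible representations of $\pi_1S$ in $\mathrm{SL}(2,\C)$. Holonomies are lifted continuously to this group once and for all, so that $\cT\subset\cQF\subset\cX$, where $\cQF$ is the quasifuchsian space.

For $l\in\cML$, we write $L_l:\cT\to\R$ for the length function, $(E_{tl})_{t\in\R}$ for the left earthquake flow and $e_l$ for its generator. The flow extends to complex times as the complex earthquake $E_{zl}:\cT\to\cX$. We scale the Weil-Petersson form $\omega$ so that Wolpert's duality \cite{wolpert} reads $\omega(e_l,\cdot)=dL_l$, and we scale the Goldman form $\omega_G$ on $\cX$ \cite{goldman} so that it restricts to $\omega$.

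A map is $C^{1,1}$ if its differential is locally Lipschitz. The symbol $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$.

\subsection{Hyperbolic ends and globally hyperbolic spacetimes}

By work of Thurston and Mess, the following three moduli spaces of structures on $S\times\R$ are all parametrized by $\cT\times\cML$, see \cite{dumas,mess,BB,SS}. Each gets a real analytic structure and a symplectic form from its holonomy map.
\begin{itemize}
\item The space $\cHE$ of hyperbolic ends. The end whose pleated boundary has induced metric $m$ and bending lamination $l$ has holonomy $E_{il}(m)$. The holonomy map $\cHE\to\cX$ is a local homeomorphism, and the symplectic form is $\mathrm{Im}\,\omega_G$.
\item The space $\cGH_{-1}\simeq\cT\times\cT$ of maximal globally hyperbolic anti-de Sitter (AdS) spacetimes. Here $(m,l)$ describes the upper boundary of the convex core, and the holonomy is $(E_l(m),E_{-l}(m))$. The symplectic form is $\frac12(\omega\oplus(-\omega))$.
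\item The space $\cGH_0\simeq T\cT$ of future complete maximal globally hyperbolic Minkowski spacetimes. Here $m$ is the linear holonomy, $l$ is dual to the initial singularity, and the holonomy is $(m,e_l(m))$. The symplectic form is the cotangent form, transported by $v\mapsto\omega(v,\cdot)$.
\end{itemize}
In each case we call $(m,l)$ the \emph{data} of the structure. The moduli space of de Sitter spacetimes is analytically identified with $\cHE$ by duality, so it needs no separate treatment.

\subsection{Wick rotations}

\begin{defi}
A \emph{pleated Wick rotation} is the data-preserving bijection from one of the spaces $\cHE,\cGH_{-1},\cGH_0$ to a different one.
\end{defi}

There are six such maps. The main example is $W_\partial^{AdS}:\cHE\to\cGH_{-1}$, which comes from the work of Benedetti and Bonsante \cite{BB}. Since $\cML$ is only a piecewise linear manifold, these maps have no obvious regularity.

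\begin{theorem}[Scarinci, Schlenker \cite{SS}]\label{tm:SS}
The map $W_\partial^{AdS}$ is $C^1$ and symplectic.
\end{theorem}

The analogous statement for $\cGH_0\to\cHE$ amounts to a theorem of Krasnov and Schlenker on grafting \cite{KS}. Both build on a paper of Bonahon \cite{bonahon-var}, who proved that the induced metric on the boundary of a convex core is a $C^1$ function of the manifold, and gave an example where it is not twice differentiable. To our knowledge, $C^1$ is the best regularity obtained so far for any of these maps. We gain a full derivative.

\begin{theorem}\label{tm:C11}
Every pleated Wick rotation is a symplectic $C^{1,1}$ diffeomorphism.
\end{theorem}

The proof is in Section \ref{sc:C11}. Only the regularity is new here, although the argument also recovers Theorem \ref{tm:SS}. The next result, proved in Section \ref{sc:second}, shows that Theorem \ref{tm:C11} is optimal on every open set, and locates the singular points.

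\begin{theorem}\label{tm:second}
A pleated Wick rotation is twice differentiable at the point with data $(m,l)$ if and only if $l$ is maximal. If $l$ is not maximal, it does not even have a Taylor expansion of order two there. In particular, it is not $C^2$ on any non-empty open set.
\end{theorem}

\subsection{Higher order expansions}

Let $\lambda$ be a maximal geodesic lamination containing $\supp l$. Near the points with data $(m,l)$, Bonahon's shear-bend coordinates \cite{bonahon-shear} describe each of the three structures by a pair $(x,y)$ of transverse cocycles on $\lambda$. The holonomy is $x+iy$ for an end, $(x+y,x-y)$ for an AdS spacetime, and $(x,y)$ for a Minkowski spacetime. For cusped surfaces, coordinates of this kind were studied by Meusburger and Scarinci \cite{MS}. Given a pleated Wick rotation $W$, let $W_\lambda$ be the locally defined map, between the same two spaces, which preserves $(x,y)$. It is real analytic and symplectic.

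\begin{theorem}\label{tm:infinite}
Let $W$ be a pleated Wick rotation.
\begin{enumerate}
\item At every point $p$ outside a set of Hausdorff dimension $2n-1$, the lamination $\lambda=\supp l$ is maximal and
$$W(p')=W_\lambda(p')+O(|p'-p|^\infty)\quad\text{as }p'\to p~.$$
The dimension $2n-1$ cannot be lowered.
\item At every point $p$ of a residual set, there is no $\alpha>2$ for which $W(p')$ agrees with a polynomial up to $O(|p'-p|^\alpha)$.
\end{enumerate}
\end{theorem}

So $W$ has a convergent Taylor series at almost every point, although it is nowhere $C^2$. A comparable contrast between corners and extreme flatness was described by McShane and Rivin \cite{MR} for the length norm of a punctured torus. We do not compute the order of approximation at the exceptional points where $l$ is maximal. Nor do we consider the other Wick rotations of \cite{SS}, which are defined by smooth surfaces.

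\subsection{Earthquakes and grafting}

The results have a two-dimensional formulation. Let $\delta:\cT\times\cML\to T^*\cT$ be given by $\delta(m,l)=d_mL_l$. Let $\cE(m,l)=(E_l(m),E_{-l}(m))$ be the double earthquake map, and let $Gr:\cT\times\cML\to\cCP$ be the grafting map to the space of complex projective structures. The form $\omega$ identifies $T^*\cT$ with $\cGH_0$, and the boundary at infinity identifies $\cHE$ with $\cCP$. Both identifications are analytic, and they turn $\cE\circ\delta^{-1}$ and $Gr\circ\delta^{-1}$ into pleated Wick rotations.

\begin{cor}
The maps $\cE\circ\delta^{-1}:T^*\cT\to\cT\times\cT$ and $Gr\circ\delta^{-1}:T^*\cT\to\cCP$ are $C^{1,1}$ diffeomorphisms. They are twice differentiable at $\delta(m,l)$ exactly when $l$ is maximal.
\end{cor}

\subsection{Convex cores}

Let $\cCC$ be the deformation space of an orientable, non-compact, convex co-compact hyperbolic 3-manifold $N$. Let $I:\cCC\to\cT(\partial N)$ send a structure to the induced metric on the boundary of its convex core, with the convention of \cite{bonahon-var} for Fuchsian structures. Dular and Schlenker \cite{DS} recently proved that $I$ is a homeomorphism, and a $C^1$ diffeomorphism off the Fuchsian locus.

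\begin{cor}\label{cr:core}
The map $I$ is $C^{1,1}$, hence a $C^{1,1}$ diffeomorphism off the Fuchsian locus. When $\cCC=\cQF$, it is twice differentiable exactly at the points where both bending laminations are maximal.
\end{cor}

\subsection{Content of the paper}

Section \ref{sc:background} collects the known results that we use. Section \ref{sc:lip} shows that complex earthquakes are Lipschitz functions of train track weights, and that these weights are in turn Lipschitz functions of the vector $e_l(m)$. Theorem \ref{tm:C11} follows in Section \ref{sc:C11}. In Section \ref{sc:second} we identify the second order term of a Wick rotation with the Hessian of a length function in shear coordinates. This term has a sign, so it can depend linearly on the direction only if it vanishes, and this leads to Theorem \ref{tm:second}. Section \ref{sc:dioph} proves Theorem \ref{tm:infinite} through a Diophantine condition on weights.

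\section{Background material}\label{sc:background}

We fix a reference hyperbolic metric on $S$, and use it to give the space of geodesics of $\tilde S$ a smooth structure and a Riemannian distance.

\subsection{Complex earthquakes}

Choose representatives $\rho$ of the points of $\cQF$ holomorphically. For an oriented geodesic $g$ of $\tilde S$, let $X_\rho(g)\in\mathfrak{sl}(2,\C)$ generate the unit speed translation along the geodesic of $\mathbb H^3$ joining the corresponding points of the limit set of $\rho$. The limit set moves holomorphically, by quasiconformal maps. So $X_\rho(g)$ is holomorphic in $\rho$ and H\"older in $g$, with uniform exponent and constant when $(\rho,g)$ stays in a compact set.

Suppose that $l$ is a weighted multicurve. Let $g_1,\dots,g_k$ be its lifts separating a base point $o$ from $\gamma o$, taken in order, oriented towards the left as seen from $o$, and with weights $a_1,\dots,a_k$. Then $E_{zl}(\rho)$ is the class of the representation
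\begin{equation}\label{eq:quake}
\gamma\mapsto \exp(za_1X_\rho(g_1))\cdots\exp(za_kX_\rho(g_k))\,\rho(\gamma)~.
\end{equation}
For $m\in\cT$, the point $E_{zl}(m)$ extends continuously to all $l\in\cML$ and is entire in $z$, see \cite{EM,mcmullen}. We embed $\cX$ in some $\C^M$ by finitely many trace functions, so that points of $\cX$ can be subtracted.

\begin{theorem}[Kerckhoff {\cite[Proposition 2.6]{kerckhoff}}, see also {\cite[Section 2]{KS}}]
The map $(m,l)\mapsto(m,e_l(m))$ is a homeomorphism from $\cT\times\cML$ to $T\cT$.
\end{theorem}

We write its inverse as $(m,v)\mapsto(m,l(m,v))$.

\subsection{H\"older currents and shear coordinates}

A \emph{H\"older current} is a $\pi_1S$-invariant linear form $\sigma$ on the compactly supported H\"older functions on the space of unoriented geodesics. It is required to be continuous for every H\"older norm $\|\cdot\|_\alpha$, on functions supported in any given compact set. Measured laminations, seen as measures on geodesics, are examples. The length of $\sigma$ is
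$$L_\sigma(m)=\sigma(\phi_m)~,\qquad \phi_m(g)=\int_g\psi\,ds_m~,$$
where $\psi$ is a smooth compactly supported function on $\tilde S$ whose translates add up to $1$, and $g$ is realized as an $m$-geodesic. When $L_\sigma$ is smooth, we define the vector field $e_\sigma$ on $\cT$ by $\omega(e_\sigma,\cdot)=dL_\sigma$.

The H\"older currents supported on the leaves of a geodesic lamination $\lambda$ form the vector space $\cH(\lambda)$ of transverse cocycles \cite{bonahon-top,bonahon-ens}. By \cite{bonahon-top},
\begin{equation}\label{eq:dim}
\dim\cH(\lambda)=-\chi(\lambda)+n_o(\lambda)~,
\end{equation}
where $\chi(\lambda)$ is the Euler characteristic of a thin neighborhood of $\lambda$, and $n_o(\lambda)$ is the number of orientable components. Near an isolated leaf $g$ of the lift $\tilde\lambda$, an element $\xi\in\cH(\lambda)$ is a multiple of the Dirac mass at $g$. We denote the coefficient by $\xi\{g\}$.

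\begin{theorem}[Bonahon \cite{bonahon-shear}, S\"ozen and Bonahon \cite{SB}]\label{tm:shear}
Let $\lambda$ be a maximal geodesic lamination, and let $V=\cH(\lambda)$.
\begin{enumerate}
\item The shear cocycle identifies $\cT$, real analytically, with an open convex cone in $V$. In this chart $\omega$ has constant coefficients, and $L_\sigma=\omega(\sigma,\cdot)$ for $\sigma\in V$. Thus $e_\sigma$ is the constant vector field $\sigma$.
\item The inclusion $\cT\subset\cX$ extends to a local biholomorphism $R_\lambda:\cT+iV\to\cX$. If $\supp l\subset\lambda$, then $E_{zl}(m)=R_\lambda(m+zl)$.
\item The representation $R_\lambda(m+i\xi)$ has an equivariant pleated map $(\tilde S,m)\to\mathbb H^3$. This map is $1$-Lipschitz, isometric on each triangle of $\tilde S\setminus\tilde\lambda$, and bent by the angle $\xi\{g\}$ along each isolated leaf $g$.
\end{enumerate}
\end{theorem}

In a shear chart, $D_m$ and $D^2_m$ denote ordinary first and second derivatives at $m$.

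\subsection{Train tracks}\label{ssc:tracks}

We refer to \cite{PH}. For a train track $\tau$ with $d$ branches, let $P_\tau\subset\R^d$ be the cone of non-negative weights satisfying the switch conditions, with the norm $|w|=\sum_b|w(b)|$. We fix a finite family of transversely recurrent train tracks for which the natural maps $w\mapsto l_w$ are proper embeddings $P_\tau\to\cML$ whose images cover $\cML$. The word ``cone'' will refer to one of these $P_\tau$.

Bi-infinite train paths in $\tilde\tau$ are embedded uniform quasi-geodesics, and each is determined by its endpoints. We use two consequences. First, the carried geodesics whose path crosses a given branch $b$ of $\tilde\tau$ form a compact set $G_b$, which is open in the closed set of all carried geodesics. So there is a compactly supported Lipschitz function $\phi_b$ with
\begin{equation}\label{eq:weight}
l_w(\phi_b)=w(b)\qquad\text{for all }w\in P_\tau~.
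\end{equation}
Second, call the subpath of $2r+1$ branches centered at $b$ the \emph{$r$-itinerary} of $g\in G_b$. Then two geodesics with the same $r$-itinerary are at distance at most $Ce^{-cr}$, for constants $C,c>0$.

To reconstruct $l_w$, replace each branch $b$ by a foliated rectangle of width $w(b)$, and glue the rectangles isometrically at the switches. Orient a branch $b$ of $\tilde\tau$, and with it the geodesics of $G_b$. For all but countably many $s\in(0,w(b))$, the leaf at distance $s$ from the left side of the rectangle follows a bi-infinite train path, and so defines a geodesic $g_w(s)\in G_b$. The restriction of $l_w$ to $G_b$ is the image of the Lebesgue measure by $g_w$.

\section{Lipschitz estimates for measured laminations}\label{sc:lip}

\subsection{Dependence on the weights}

Fix an oriented branch $b$ of $\tilde\tau$. For a function $\phi$ on $G_b$, possibly vector-valued, set $\phi^w(s)=\phi(g_w(s))$ if $0<s<w(b)$, and $\phi^w(s)=0$ otherwise.

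The next lemma plays a polynomial number of itineraries against exponentially small distances. This idea goes back to Birman and Series \cite{BS}, Thurston \cite{thurston} and Bonahon \cite{bonahon-ens,bonahon-var}. The $L^1$ form given here also controls ordered products.

\begin{lemma}\label{lm:L1}
For each $\alpha\in(0,1]$ there is $C_\alpha$ such that, for all $w,w'\in P_\tau$,
$$\int_\R|\phi^w(s)-\phi^{w'}(s)|\,ds\le C_\alpha\|\phi\|_\alpha|w-w'|~.$$
\end{lemma}

\begin{proof}
Follow the leaf which starts at position $s$ in $b$. At each switch, the next branch is selected by comparing the current position with sums and differences of the adjacent weights, and the position changes by a quantity of the same form. Let $\Lambda_r$ be the set of linear forms on $\R^d$ with integer coefficients bounded by $C_0(r+1)$, where $C_0$ is a large constant. By induction on $r$, the signs of the numbers
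\begin{equation}\label{eq:signs}
s-a(w)~,\qquad a\in\Lambda_r~,
\end{equation}
when none vanishes, determine whether $0<s<w(b)$ and, if so, the $r$-itinerary of $g_w(s)$.

Let $B_r$ be the union, over $a\in\Lambda_r$, of the closed intervals with endpoints $a(w)$ and $a(w')$. These sets increase with $r$, and $B_r$ has measure at most $C(r+1)^{d+1}|w-w'|$. Outside $B_r$ the signs \eqref{eq:signs} are the same for $w$ and $w'$, so that $|\phi^w-\phi^{w'}|\le C\|\phi\|_\alpha e^{-c\alpha r}$. Integrating separately over $B_0$ and over the sets $B_{r+1}\setminus B_r$, we bound the integral by
$$C\|\phi\|_\alpha|w-w'|\Big(1+\sum_{r\ge0}(r+2)^{d+1}e^{-c\alpha r}\Big)~.\qedhere$$
\end{proof}

The carried geodesics in a compact set $K$ are covered by finitely many disjoint, compact, relatively open sets, each contained in some $G_b$. For $\phi$ supported in $K$, the number $l_w(\phi)$ is therefore a finite sum of integrals of the type above, and
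\begin{equation}\label{eq:holder}
|l_w(\phi)-l_{w'}(\phi)|\le C_{K,\alpha}\|\phi\|_\alpha|w-w'|~.
\end{equation}

\begin{lemma}\label{lm:quake}
The map $(z,m)\mapsto E_{zl}(m)$ extends to a holomorphic map $\C\times\cQF\to\C^M$. For $(z,\rho)$ in a compact set and $w,w'$ in a bounded subset of a cone,
$$|E_{zl_w}(\rho)-E_{zl_{w'}}(\rho)|\le C|w-w'|~.$$
The same estimate holds for each derivative in $(z,\rho)$.
\end{lemma}

\begin{proof}
Fix $o\in\tilde S\setminus\tilde\tau$. Given $\gamma\in\pi_1S$, choose a path from $o$ to $\gamma o$ transverse to $\tilde\tau$. It meets branches $b_1,\dots,b_k$, which we orient so that they are crossed from left to right. Let $X_{\rho,j}$ be the restriction of $X_\rho$ to $G_{b_j}$, and let $Q_j$ be the value, for large $s$, of the solution of
$$Q'(s)=z\,Q(s)X^w_{\rho,j}(s)~,\qquad Q(0)=\id~.$$
It is holomorphic in $(z,\rho)$. By Gronwall's inequality, it is a Lipschitz function of the coefficient $zX^w_{\rho,j}$ on bounded subsets of $L^1$. By Lemma \ref{lm:L1}, the function $\tr(Q_1\cdots Q_k\,\rho(\gamma))$ thus satisfies the required estimate.

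If $w$ is rational, then $l_w$ is a multicurve, $g_w$ is piecewise constant, and this function is the trace of \eqref{eq:quake}. Rational weights are dense in the cone. So for all $w$ and all $\rho\in\cT$, it is the trace of $\gamma$ in $E_{zl_w}(\rho)$. The last assertion follows from the Cauchy estimates.
\end{proof}

Differentiating at $z=0$, we find that the coordinates of $e_{l_w}(\rho)$ in $\C^M$ are
\begin{equation}\label{eq:inf}
\sum_{j=1}^k\int_\R\tr\big(X^w_{\rho,j}(s)\rho(\gamma)\big)\,ds~.
\end{equation}
Since $e_{l_w}$ is homogeneous in $w$, the map $w\mapsto e_{l_w}$ is Lipschitz on the whole cone, for every $C^k$ norm on a compact subset of $\cT$. The same holds for $w\mapsto L_{l_w}$, by \eqref{eq:holder} and Wolpert's duality.

\subsection{Tangent currents}

Consider the currents $\sigma=(l_{w'}-l_w)/t$, where $w,w'$ lie in a common cone and $|w'-w|\le t$. We have just shown that they satisfy uniform bounds
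$$|\sigma(\phi)|\le C_{K,\alpha}\|\phi\|_\alpha\quad(\supp\phi\subset K)~,\qquad \|L_\sigma\|_{C^k(K')}\le C_{K',k}\quad(K'\subset\cT\text{ compact})~.$$
Let $\cD$ be the set of all H\"older currents satisfying these bounds. Convergence of currents will mean convergence on each test function.

The set $\cD$ is sequentially compact. Indeed, the $\alpha$-H\"older functions supported in $K$ form a separable space for $\|\cdot\|_{\alpha/2}$, so a diagonal argument applies. Moreover, if $\sigma_k\to\sigma$ with $\sigma_k\in\cD$, then $L_{\sigma_k}\to L_\sigma$ pointwise, and hence in $C^\infty_{loc}(\cT)$ by the Arzel\`a-Ascoli theorem.

The following definition is a sequential version of Bonahon's description of tangent vectors to $\cML$ in \cite{bonahon-ens}.

\begin{defi}
Let $l=l_w$ and $l_k=l_{w_k}$, with $w,w_k$ in a common cone. Let $t_k\to0^+$ with $|w_k-w|=O(t_k)$. If $(l_k-l)/t_k$ converges to a current $\sigma$, we say that $\sigma$ is \emph{tangent at $l$}, and write $l_k=l+t_k\sigma+o(t_k)$.
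\end{defi}

By compactness, convergence can always be achieved by passing to a subsequence. It implies that $(L_{l_k}-L_l)/t_k\to L_\sigma$ and $(e_{l_k}-e_l)/t_k\to e_\sigma$ in $C^\infty_{loc}$.

\begin{lemma}\label{lm:tangent}
Let $\sigma$ be tangent at $l$. Then $\sigma$ is non-negative outside $\supp l$, and $\supp\sigma\cup\supp l$ is a geodesic lamination. The field $e_\sigma$ is invariant under the flow of $e_l$.
\end{lemma}

\begin{proof}
The first assertion holds because the $l_k$ are positive measures. Any neighborhood of a geodesic of $\supp\sigma\cup\supp l$ contains a leaf of $l_k$ for all large $k$. Crossing is an open condition, so no two such geodesics cross. Finally, in the shear chart of a maximal lamination containing both supports, $e_l$ and $e_\sigma$ are constant.
\end{proof}

\subsection{Inverting the infinitesimal earthquake map}

We now prove an estimate in the opposite direction.

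\begin{lemma}\label{lm:lower}
For every compact $K\subset\cT$ there is $c>0$ such that, for all $m\in K$ and every point $w$ of a cone $P_\tau$,
$$\liminf_{w'\to w}\frac{|e_{l_{w'}}(m)-e_{l_w}(m)|}{|w'-w|}\ge c~.$$
\end{lemma}

\begin{proof}
Choose a lift of each branch of $\tau$. Let $Z$ be the set of $\sigma\in\cD$ such that $\supp\sigma$ is a geodesic lamination and $\sum_b|\sigma(\phi_b)|=1$. Both conditions pass to limits, the first because crossing is open. So $Z$ is sequentially compact. For $\sigma\in Z$, the field $e_\sigma$ vanishes nowhere, by Theorem \ref{tm:shear}(1) applied to a maximal lamination containing $\supp\sigma$. Hence $|e_\sigma(m)|\ge c>0$ on $Z\times K$.

By \eqref{eq:weight} and Lemma \ref{lm:tangent}, every limit of $(l_{w'}-l_w)/|w'-w|$ as $w'\to w$ belongs to $Z$. The result follows, since there are finitely many cones.
\end{proof}

\begin{prop}\label{pr:lip}
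Let $F$ be a map from $\cML$ to a normed space which is Lipschitz on bounded subsets of each cone. Then $(m,v)\mapsto F(l(m,v))$ is locally Lipschitz on $T\cT$.
\end{prop}

\begin{proof}
We work in a shear chart. Let $m$ range over a compact ball of $\cT$, and $v$ over a ball of arbitrary fixed radius. Then $l(m,v)$ stays in a compact subset of $\cML$.

The images of the cones are closed and finite in number. So for $v'$ close to $v$, the lamination $l(m,v')$ lies in a cone which also contains $l(m,v)$. Lemma \ref{lm:lower} gives
$$\limsup_{v'\to v}\frac{\|F(l(m,v'))-F(l(m,v))\|}{|v'-v|}\le C~,$$
with $C$ independent of $m$ and $v$. A map which satisfies this bound at every point of a convex set is $C$-Lipschitz on it. This proves the estimate in the variable $v$, uniformly in $m$.

Now let $l'=l(m',v')$. Then $l'=l(m,v'')$ with $v''=e_{l'}(m)$, and $|v''-v'|\le C|m-m'|$ because $e_{l'}$ is bounded in $C^1$. Therefore
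$$\|F(l')-F(l(m,v))\|\le C|v''-v|\le C'(|v'-v|+|m'-m|)~.\qedhere$$
\end{proof}

\begin{cor}\label{cr:extract}
In a shear chart, let $(m_k,v_k)=(m,v)+t_k(\dot m,\dot v)+o(t_k)$ with $t_k\to0^+$. Set $l=l(m,v)$ and $l_k=l(m_k,v_k)$. Along a subsequence we have $l_k=l+t_k\sigma+o(t_k)$, and
$$e_\sigma(m)=\dot v-D_me_l(\dot m)~.$$
In particular, every vector of $T_m\cT$ equals $e_\sigma(m)$ for some $\sigma$ tangent at $l$.
\end{cor}

\begin{proof}
We may assume that $l_k=l_{w_k}$ and $l=l_w$ lie in one cone. By \eqref{eq:holder}, Proposition \ref{pr:lip} applies to the functions $l'\mapsto l'(\phi_b)$. Together with \eqref{eq:weight}, this gives $|w_k-w|=O(t_k)$. We can thus extract a tangent current $\sigma$, and the formula follows by expanding $v_k=e_{l_k}(m_k)$.
\end{proof}

\section{Wick rotations are $C^{1,1}$}\label{sc:C11}

\subsection{First variation of complex earthquakes}

For bending, the pointwise form of the next lemma is Bonahon's \cite[Proposition 5]{bonahon-var}. We need the derivatives to converge as well. The differential $d_mE_{zl}$ is extended $\C$-linearly to $T_m\cT\otimes\C$.

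\begin{lemma}\label{lm:first}
If $l_k=l+t_k\sigma+o(t_k)$, then
$$\frac{E_{zl_k}(m)-E_{zl}(m)}{t_k}\longrightarrow z\,d_mE_{zl}(e_\sigma(m))\qquad\text{in }C^\infty_{loc}(\C\times\cT)~.$$
\end{lemma}

\begin{proof}
For real $z$, we are comparing the flows of $e_l$ and of $e_l+t_ke_\sigma+o(t_k)$. By variation of constants, the quotient tends to
$$\int_0^z dE_{(z-s)l}\big(e_\sigma(E_{sl}(m))\big)\,ds~.$$
By Lemma \ref{lm:tangent}, the integrand is constant and equal to $d_mE_{zl}(e_\sigma(m))$.

By Lemma \ref{lm:quake}, the quotients form a normal family on $\C\times\cQF$. Each of its limits agrees with the right-hand side on $\R\times\cT$, hence on $\C\times\cT$, since both are entire in $z$.
\end{proof}

\subsection{The differential}

For $z\in\C$, define $\Phi_z:T\cT\to\cX$ by $\Phi_z(m,v)=E_{zl(m,v)}(m)$. Read through the holonomy maps, the Wick rotation $\cGH_0\to\cHE$ is $\Phi_i$, and the Wick rotation $\cGH_0\to\cGH_{-1}$ is $(\Phi_1,\Phi_{-1})$. Formula \eqref{eq:diff} below was found in \cite{KS} for $z=i$ and in \cite{SS} for $z=1$.

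\begin{prop}\label{pr:diff}
The map $\Phi_z$ is $C^{1,1}$. In a shear chart, with $l=l(m,v)$,
\begin{equation}\label{eq:diff}
d_{(m,v)}\Phi_z(\dot m,\dot v)=d_mE_{zl}(\dot m+z\dot u)~,\qquad\text{where }\dot u=\dot v-D_me_l(\dot m)~.
\end{equation}
\end{prop}

\begin{proof}
Take a sequence $(m_k,v_k)$ and a subsequence as in Corollary \ref{cr:extract}, so that $e_\sigma(m)=\dot u$. By Lemma \ref{lm:first},
$$\frac{\Phi_z(m_k,v_k)-\Phi_z(m,v)}{t_k}=\frac{E_{zl_k}(m_k)-E_{zl}(m_k)}{t_k}+\frac{E_{zl}(m_k)-E_{zl}(m)}{t_k}\longrightarrow d_mE_{zl}(z\dot u+\dot m)~.$$
The limit does not depend on the subsequence and is linear in $(\dot m,\dot v)$. So $\Phi_z$ is differentiable, and \eqref{eq:diff} holds.

Let $K\subset\cT$ be a compact ball. By Lemma \ref{lm:quake}, Proposition \ref{pr:lip} applies to the map $l\mapsto(E_{zl},e_l)$ with values in $C^2(K)$. Hence $d_mE_{zl(m,v)}$ and $D_me_{l(m,v)}$ are locally Lipschitz functions of $(m,v)$, and so is $d\Phi_z$.
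\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:C11}]
The map $(\dot m,\dot v)\mapsto(\dot m,\dot u)$ is an isomorphism. So is $d_mE_{zl}$, from $T_m\cT\otimes\C$ to the tangent space of $\cX$, by Theorem \ref{tm:shear}(2). By \eqref{eq:diff}, the differentials of $\Phi_i$ and of $(\Phi_1,\Phi_{-1})$ are everywhere invertible. The two corresponding Wick rotations are bijective, so they are $C^{1,1}$ diffeomorphisms. The other four are obtained by inversion and composition, which preserve this class.

The identity $E_{zl}^*\omega_G=\omega$ holds for real $z$, because the earthquake flow is Hamiltonian. It therefore holds for all $z$. So $\Phi_z^*\omega_G$, evaluated on $(\dot m,\dot v)$ and $(\dot m',\dot v')$, equals
$$\omega(\dot m,\dot m')+z\big(\omega(\dot m,\dot u')+\omega(\dot u,\dot m')\big)+z^2\omega(\dot u,\dot u')~.$$
The form $\omega(D_me_l\,\cdot,\cdot)=D^2_mL_l$ is symmetric. So the coefficient of $z$ is $\omega(\dot m,\dot v')+\omega(\dot v,\dot m')$, which is the symplectic form of $\cGH_0$. This coefficient equals both $\mathrm{Im}\,\Phi_i^*\omega_G$ and $\frac12(\Phi_1^*\omega-\Phi_{-1}^*\omega)$, so the Wick rotations are symplectic.
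\end{proof}

\section{Second derivatives}\label{sc:second}

In this section we fix $(m,l)$ and a maximal geodesic lamination $\lambda\supset\supp l$. We work in the shear chart $\cT\subset V=\cH(\lambda)$, in which $e_l$ is the constant field $l$ and $L_l$ is linear.

\subsection{Variation of the differential}\label{ssc:charts}

In the coordinates $(x,y)$ of the introduction, the point with data $(m,l)$ has coordinates $p=(m,l)$ in all three moduli spaces. Near $p$, set $\Psi_z=R_\lambda^{-1}\circ\Phi_z$, using the branch of $R_\lambda^{-1}$ which sends $E_{zl}(m)$ to $m+zl$. The data-preserving maps from $\cGH_0$ to $\cHE$, $\cGH_0$ and $\cGH_{-1}$ then become, respectively,
$$F_{-1}=(\mathrm{Re}\,\Psi_i,\mathrm{Im}\,\Psi_i)~,\qquad F_0=\id~,\qquad F_1=\Big(\frac{\Psi_1+\Psi_{-1}}2,\frac{\Psi_1-\Psi_{-1}}2\Big)~.$$
The index of $F_\kappa$ is $\kappa=z^2$. Every pleated Wick rotation has the form $W=F_{\kappa'}\circ F_\kappa^{-1}$ with $\kappa\neq\kappa'$. By \eqref{eq:diff}, $d_pF_\kappa=\id$.

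For $\sigma$ tangent at $l$, set $A_\sigma=D_me_\sigma$, so that $\omega(A_\sigma\cdot,\cdot)=D^2_mL_\sigma$. Note that $\sigma$ need not be supported in $\lambda$.

\begin{lemma}\label{lm:second}
Let $m_k\to m$ and $l_k=l+t_k\sigma+o(t_k)$. At the point $p_k$ with data $(m_k,l_k)$,
$$d_{p_k}W=\begin{pmatrix}\id&(\kappa'-\kappa)t_kA_\sigma\\0&\id\end{pmatrix}+o(t_k)~.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lm:first}, we have $R_\lambda^{-1}(E_{zl_k}(x))=x+zl+t_kz\,e_\sigma(x)+o(t_k)$ in the $C^1$ topology near $m$. We also have $D_{m_k}e_{l_k}=t_kA_\sigma+o(t_k)$. At the point $(m_k,e_{l_k}(m_k))$, formula \eqref{eq:diff} therefore gives
\begin{align*}
d\Psi_z(\dot m,\dot v)&=(\id+t_kzA_\sigma)(\dot m+z\dot v-t_kzA_\sigma\dot m)+o(t_k)\\
&=\dot m+z\dot v+t_kz^2A_\sigma\dot v+o(t_k)~.
\end{align*}
So $dF_\kappa(\dot m,\dot v)=(\dot m+\kappa t_kA_\sigma\dot v,\dot v)+o(t_k)$, and the chain rule gives the result.
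\end{proof}

\subsection{A lower bound on the Hessian of length}

Length functions are known to be convex in shear coordinates, see \cite{BBFS,theret,MV}. We need a lower bound in terms of the mass that crosses one isolated leaf. We obtain it by cutting corners on a pleated surface in $\mathbb H^3$, in the spirit of the AdS argument of Mazzoli and Viaggi \cite{MV}.

\begin{lemma}\label{lm:convex}
Let $\xi\in V$. Then $D^2_mL_{l'}(\xi,\xi)\ge0$ for all $l'\in\cML$. Suppose moreover that $g_0$ is an isolated leaf of $\tilde\lambda$ with $\xi\{g_0\}\ne0$, and that $g_1$ is a geodesic crossing $g_0$. Then there are an open neighborhood $U$ of $g_1$ and $c>0$ such that
$$D^2_mL_{l'}(\xi,\xi)\ge c\,l'(U)\qquad\text{for all }l'\in\cML~.$$
\end{lemma}

\begin{proof}
The left-hand side is continuous in $l'$, and $l'(U)$ is lower semicontinuous. By density and homogeneity, we may assume that $l'$ is a simple closed geodesic $\gamma$ with weight one.

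Let $f_s$ be the pleated map for $R_\lambda(m+is\xi)$, and let $\ell(s)$ be the translation length of $\gamma$ in this representation. It is the real part of the complex length, which is a holomorphic extension of $L_\gamma$ near $m$. Thus
\begin{equation}\label{eq:length}
\ell(s)=L_\gamma(m)-\frac{s^2}2D^2_mL_\gamma(\xi,\xi)+O(s^4)~.
\end{equation}
Since $f_s$ is $1$-Lipschitz, $\ell(s)\le L_\gamma(m)$. This proves the first claim.

Choose $r>0$ so that the ball $B$ of radius $3r$ around $g_0\cap g_1$ embeds in $(S,m)$ and meets no leaf of $\tilde\lambda$ other than $g_0$. Let $U$ be the set of geodesics which cross $g_0$ at distance less than $r$ from the center of $B$, at an angle $\theta$ with $\sin\theta>\eta$. Here $\eta>0$ is small enough that $g_1\in U$.

For $g\in U$, consider the segment of $g$ of length $2r$ centered on $g_0$. Its image by $f_s$ consists of two geodesic segments of length $r$, whose exterior angle $\beta$ satisfies
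$$\sin(\beta/2)=\sin\theta\,\big|\sin(s\,\xi\{g_0\}/2)\big|~.$$
The distance $2r'$ between its endpoints satisfies $\sinh r'=\sinh r\cos(\beta/2)$. Hence $2r-2r'\ge c_1s^2$ for small $s$, where $c_1>0$ depends only on $r$, $\eta$ and $\xi\{g_0\}$.

Since $B$ embeds in $S$, the $l'(U)$ lifts of $\gamma$ which belong to $U$ give disjoint segments of $\gamma$. Replacing the image of each by its chord shows that $\ell(s)\le L_\gamma(m)-c_1s^2\,l'(U)$. Comparing with \eqref{eq:length} gives the second claim, with $c=2c_1$.
\end{proof}

\begin{lemma}\label{lm:leaf}
Suppose that the maximal lamination $\lambda$ is not minimal. Then its isolated leaves are dense in it, and none of them lies in the support of a transverse measure. For each isolated leaf $g_0$, the linear form $\xi\mapsto\xi\{g_0\}$ on $V$ is non-zero.
\end{lemma}

\begin{proof}
A geodesic lamination consists of finitely many minimal sublaminations and finitely many isolated infinite leaves, and the latter carry no transverse measure, see \cite{CEG}. Since $\lambda$ is maximal, it is connected. Since it is not minimal, each minimal sublamination therefore lies in the closure of an isolated infinite leaf. This proves the first two claims.

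Let $\lambda'$ be $\lambda$ with the projection of $g_0$ removed. The kernel of our linear form is $\cH(\lambda')$, and $\chi(\lambda')=\chi(\lambda)+1$. By \eqref{eq:dim}, it suffices to check that $\lambda'$ has no orientable component. Along each boundary circle of a thin neighborhood of an orientable component, the number of spikes must be even.

If $g_0$ borders two different triangles of $S\setminus\lambda$, the complement of $\lambda'$ consists of a quadrilateral and at least two triangles. Then $\lambda'$ is connected and borders a triangle, so it is not orientable. Otherwise, the complement consists of triangles and of an annulus, which has one spike on one side and none on the other. A neighborhood of an orientable component would then have a single boundary circle, without spikes. This is impossible, because a component without spikes is a closed geodesic, whose neighborhood has two boundary circles.
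\end{proof}

\subsection{Points of twice differentiability}

For a $C^{1,1}$ map, a Taylor expansion of order two at a point forces the differential to be differentiable there. To see this, let $f$ be the remainder. It has a Lipschitz differential, and it is $o(r^2)$ on the ball of radius $2r$. Difference quotients with step $\theta r$ give $|df|\le o(r)/\theta+C\theta r$ on the ball of radius $r$, for every $\theta\in(0,1)$. So $|df|=o(r)$.

\begin{proof}[Proof of Theorem \ref{tm:second}]
Suppose first that $l$ is maximal, so that $\lambda=\supp l$. By Lemma \ref{lm:tangent}, every current $\sigma$ tangent at $l$ belongs to $V$, and so $A_\sigma=0$. Let $p_k\to p$ and $t_k=|p_k-p|$. By Corollary \ref{cr:extract} and Lemma \ref{lm:second}, every subsequence has a further subsequence along which $d_{p_k}W=\id+o(t_k)$. Thus $dW$ is differentiable at $p$, with derivative zero in these coordinates.

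Suppose now that $l$ is not maximal. We may assume that $\lambda$ is not minimal: this is automatic if $l\ne0$, and if $l=0$ we choose $\lambda$ with a closed leaf. Assume for contradiction that the first component $W^1$ of $W$ is twice differentiable at $p$.

Let $l_k=l+t_k\sigma+o(t_k)$. The point with data $(m,l_k)$ is $p+t_k(0,e_\sigma(m))+o(t_k)$. By Lemma \ref{lm:second}, $(\kappa'-\kappa)A_\sigma$ is the derivative of $\partial_yW^1$ at $p$ in the direction $(0,e_\sigma(m))$. So $D^2_mL_\sigma$ is a linear function of $e_\sigma(m)$. On the other hand $D^2_mL_l=0$, so Lemma \ref{lm:convex} gives
\begin{equation}\label{eq:positive}
D^2_mL_\sigma=\lim_k\frac{D^2_mL_{l_k}}{t_k}\ge0~.
\end{equation}
By Corollary \ref{cr:extract}, there is a current $\sigma'$ tangent at $l$ with $e_{\sigma'}(m)=-e_\sigma(m)$. Then $-D^2_mL_\sigma=D^2_mL_{\sigma'}\ge0$. Hence $D^2_mL_\sigma=0$ for every $\sigma$ tangent at $l$.

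Let $g_1$ be a geodesic crossing $\tilde\lambda$. By Lemma \ref{lm:leaf}, it crosses an isolated leaf $g_0$, and there is $\xi\in V$ with $\xi\{g_0\}\neq0$. Let $U$ be the neighborhood of $g_1$ given by Lemma \ref{lm:convex}. Then $l(U)=0$, and \eqref{eq:positive} shows that $l_k(U)=o(t_k)$. So $g_1\notin\supp\sigma$. As $\lambda$ is maximal, every geodesic which is not a leaf of $\tilde\lambda$ crosses it. We conclude that every current $\sigma$ tangent at $l$ belongs to $V$.

For such currents $e_\sigma(m)=\sigma$. So, by Corollary \ref{cr:extract}, every element of $V$ is tangent at $l$. But Lemma \ref{lm:leaf} provides an isolated leaf $g_0$ outside $\supp l$ and an element $\xi\in V$ with $\xi\{g_0\}<0$. This contradicts the positivity in Lemma \ref{lm:tangent}.

Thus $W^1$ is not twice differentiable at $p$, and by the remark preceding the proof it has no Taylor expansion of order two. The last assertion of the theorem holds because weighted simple closed curves are dense in $\cML$ and are not maximal.
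\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:core}]
The map $\cHE\to\cT$ which sends an end to the metric on its pleated boundary is the first component $W^1$ of the Wick rotation $\cHE\to\cGH_0$. So it is $C^{1,1}$, and the proof above shows that it is twice differentiable exactly where $l$ is maximal. Each component of $I$ is the composition of this map with the analytic map sending a convex co-compact structure to one of its ends. When $\cCC=\cQF$, the latter maps are local diffeomorphisms. Finally, $dI$ is invertible off the Fuchsian locus by \cite[Theorem 1.2]{DS}.
\end{proof}

\section{Diophantine laminations}\label{sc:dioph}

\subsection{Diophantine weights}

\begin{defi}
A weight $w\in P_\tau$ is \emph{Diophantine} if $P_\tau$ has dimension $n$, $w$ lies in its relative interior, and for every $\eta>0$ there is $c_\eta>0$ such that
$$|a(w)|\ge c_\eta e^{-\eta|a|}$$
for all linear forms $a$ with integer coefficients which do not vanish identically on $P_\tau$.
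\end{defi}

\begin{lemma}\label{lm:dim}
The non-Diophantine weights in a cone form a set of Hausdorff dimension at most $n-1$.
\end{lemma}

\begin{proof}
We may assume that $P_\tau$ has dimension $n$. We discard its boundary and the countably many hyperplanes $\{a=0\}$. For each remaining non-Diophantine $w$, there is an integer $j\ge1$ such that $|a(w)|<e^{-|a|/j}$ for infinitely many forms $a$ as in the definition.

The span of $P_\tau$ has a basis of integer vectors, so the restrictions of these forms to it have norm bounded below. In a bounded region, the inequality attached to $a$ therefore defines a set covered by $O(e^{(n-1)|a|/j})$ balls of radius $e^{-|a|/j}$. The series $\sum_ae^{-\theta|a|/j}$ converges for every $\theta>0$. So the points which lie in infinitely many of these sets have zero $(n-1+\theta)$-dimensional measure.
\end{proof}

\begin{lemma}\label{lm:flat}
Let $w\in P_\tau$ be Diophantine, and let $l=l_w$. There is a linear map $u\mapsto\sigma_u$ from the span of $P_\tau$ to $\cH(\supp l)$ such that, uniformly on compact subsets of $\cT$,
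$$e_{l_{w+u}}=e_l+e_{\sigma_u}+O(|u|^\infty)~.$$
\end{lemma}

\begin{proof}
Let $\phi$ be an $\alpha$-H\"older function on some $G_b$, and set $J(u)=\int\phi^{w+u}(s)\,ds$. Fix $N$, and for small $\eps>0$ let $r=\lceil N|\log\eps|\rceil$. The differences of forms in $\Lambda_r$ have norm $O(r)$. Apply the Diophantine condition with $\eta$ small compared to $1/N$. It shows that each such difference either vanishes on $P_\tau$, or has absolute value at least $c\sqrt\eps$ at $w$. This is much larger than $r\eps$. So for small $\eps$, the order of the numbers $a(w+u)$, $a\in\Lambda_r$, does not change on the ball $|u|\le\eps$.

These numbers cut $(0,w(b)+u(b))$ into intervals whose lengths are affine in $u$. By the proof of Lemma \ref{lm:L1}, each interval has an $r$-itinerary which does not depend on $u$. On each interval, replace $\phi^{w+u}$ by the value of $\phi$ at a fixed geodesic with that itinerary. This changes $J$ by $O(\|\phi\|_\alpha e^{-c\alpha r})$, and turns it into an affine function.

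Since $N$ is arbitrary, $J$ is within $O(\|\phi\|_\alpha\eps^\infty)$ of an affine function $J_\eps$ on the ball of radius $\eps$. The coefficients of $J_\eps$ and $J_{\eps/2}$ then differ by $O(\|\phi\|_\alpha\eps^\infty)$. Summing over dyadic radii, we see that $J$ is differentiable at $0$ and that
\begin{equation}\label{eq:J}
J(u)=J(0)+d_0J(u)+O(\|\phi\|_\alpha|u|^\infty)~.
\end{equation}

It follows that $l_{w+tu}=l+t\sigma_u+o(t)$, for a tangent current $\sigma_u$ which is linear in $u$. By Lemma \ref{lm:tangent}, both $\sigma_u$ and $-\sigma_u=\sigma_{-u}$ are non-negative outside $\supp l$. So $\sigma_u\in\cH(\supp l)$. The estimate follows by applying \eqref{eq:J} to the integrals in \eqref{eq:inf}.
\end{proof}

\subsection{Contact of infinite order}

\begin{proof}[Proof of Theorem \ref{tm:infinite}]
(1) Let $w$ be Diophantine, $l=l_w$ and $m\in\cT$. Choose a maximal lamination $\lambda\supset\supp l$, and use the notations of Section \ref{ssc:charts}. Let $(m',v')$ be at a small distance $\eps$ from $p=(m,l)$, and let $l'=l(m',v')$. By invariance of domain, the cone is a neighborhood of $l$ in $\cML$. So $l'=l_{w+u}$, and $|u|=O(\eps)$ by Proposition \ref{pr:lip}.

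The field $e_l+e_{\sigma_u}$ is constant in the shear chart, and $e_{l'}(m')=v'$. By Lemma \ref{lm:flat}, we thus have $e_{l'}=v'+O(\eps^\infty)$ on a compact neighborhood of the segment $m+[-1,1]\,l$. Integrating this field, we find that
$$h(z)=E_{zl'}(m')-R_\lambda(m'+zv')\in\C^M$$
is $O(\eps^\infty)$ on $[-1,1]$. For small $\eps$, the function $h$ is holomorphic and uniformly bounded on the disk $|z|\le2$. The two-constants theorem, in this disk slit along $[-1,1]$, gives $|h(i)|\le C\sup_{[-1,1]}|h|^\theta$ for a fixed $\theta>0$. So $h(i)=O(\eps^\infty)$ as well.

We have shown that $F_1$ and $F_{-1}$ are tangent to the identity to infinite order at $p$. The same is then true of $W=F_{\kappa'}\circ F_\kappa^{-1}$, and the identity is the expression of $W_\lambda$ in these coordinates. By Theorem \ref{tm:second}, $l$ is maximal, so $\lambda=\supp l$.

The maps from $\cT\times P_\tau$ to the three moduli spaces are locally Lipschitz, by Lemma \ref{lm:quake}. So by Lemma \ref{lm:dim}, the points not covered by this argument form a set of Hausdorff dimension at most $2n-1$. Conversely, the measured laminations which contain a given non-separating closed leaf form a topological manifold of dimension $n-1$, and none of them is maximal. The exceptional set therefore has dimension exactly $2n-1$.

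(2) We work in fixed smooth charts, on a compact ball $B$. For large $j$, let $Y_j$ be the set of $p\in B$ for which there is a homogeneous quadratic map $q$ with
$$|W(p+h)-W(p)-d_pW(h)-q(h)|\le j|h|^{2+1/j}\qquad\text{whenever }|h|\le1/j~.$$
Such a $q$ is bounded in terms of the Lipschitz constant of $dW$, so $Y_j$ is closed. By Theorem \ref{tm:second}, $Y_j$ misses the dense set of points where $l$ is not maximal. So $\bigcup_jY_j$ is meager. It contains every point of $B$ at which $W$ agrees with a polynomial to some order $\alpha>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. Benedetti and F. Bonsante, \emph{Canonical Wick rotations in 3-dimensional gravity}, Mem. Amer. Math. Soc. \textbf{198} (2009), no. 926.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and J. Souto, \emph{Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. \textbf{135} (2013), 1449--1476.

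\bibitem{BS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem{bonahon-shear} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 233--297.

\bibitem{bonahon-top} F. Bonahon, \emph{Transverse H\"older distributions for geodesic laminations}, Topology \textbf{36} (1997), 103--122.

\bibitem{bonahon-ens} F. Bonahon, \emph{Geodesic laminations with transverse H\"older distributions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 205--240.

\bibitem{bonahon-var} F. Bonahon, \emph{Variations of the boundary geometry of 3-dimensional hyperbolic convex cores}, J. Differential Geom. \textbf{50} (1998), 1--24.

\bibitem{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 3--92.

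\bibitem{DS} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core}, arXiv:2612.00396.

\bibitem{dumas} D. Dumas, \emph{Complex projective structures}, Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009, 455--508.

\bibitem{EM} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 113--253.

\bibitem{goldman} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{kerckhoff} S. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. \textbf{60} (1985), 17--30.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{A symplectic map between hyperbolic and complex Teichm\"uller theory}, Duke Math. J. \textbf{150} (2009), 331--356.

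\bibitem{MV} F. Mazzoli and G. Viaggi, \emph{Length functions in Teichm\"uller and anti de Sitter geometry}, arXiv:2212.11106.

\bibitem{mcmullen} C. McMullen, \emph{Complex earthquakes and Teichm\"uller theory}, J. Amer. Math. Soc. \textbf{11} (1998), 283--320.

\bibitem{MR} G. McShane and I. Rivin, \emph{Simple curves on hyperbolic tori}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 1523--1528.

\bibitem{mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem{MS} C. Meusburger and C. Scarinci, \emph{Generalized shear coordinates on the moduli spaces of three-dimensional spacetimes}, J. Differential Geom. \textbf{103} (2016), 425--474.

\bibitem{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton Univ. Press, 1992.

\bibitem{SS} C. Scarinci and J.-M. Schlenker, \emph{Symplectic Wick rotations between moduli spaces of 3-manifolds}, arXiv:1411.4772.

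\bibitem{SB} Y. S\"ozen and F. Bonahon, \emph{The Weil-Petersson and Thurston symplectic forms}, Duke Math. J. \textbf{108} (2001), 581--597.

\bibitem{theret} G. Th\'eret, \emph{Convexity of length functions and Thurston's shear coordinates}, arXiv:1408.5771.

\bibitem{thurston} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem{wolpert} S. Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. (2) \textbf{117} (1983), 207--234.

\end{thebibliography}

\end{document}
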